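\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\allowdisplaybreaks

\begin{document}

\title[The Euler--Riesz system without spatial decay]{Global solutions to the irrotational Euler--Riesz system without spatial decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the compressible Euler equations with a general pressure law and the repulsive force $-\nabla(-\Delta)^{-\sigma/2}(\rho-1)$, $0<\sigma\le2$. In three dimensions, every irrotational perturbation of the constant state that is small in the energy norm and in $H^s$, $s>4+2\sigma$, gives a global scattering solution. No spatial decay is assumed. For localized data and $\sigma<2$ we obtain the sharp $L^\infty$ decay rate. In two dimensions we prove global existence and scattering for the whole range of $\sigma$. Spatial decay is again unnecessary when $\sigma\le1$ or $\sigma=2$, while for $1<\sigma<2$ we assume that the data are also small in $L^1$.
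\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the Euler--Riesz system
\begin{equation}\label{ER}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad (x,t)\in\R^d\times\R_+,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\Pi(\rho)=-\rho\nabla|\nabla|^{-\sigma}(\rho-1)
\end{aligned}
\end{equation}
for the density $\rho$ and the velocity $u$ of a fluid, with initial data near $(\rho,u)=(1,0)$. Throughout, $d\in\{2,3\}$, $0<\sigma\le2$ and $|\nabla|=(-\Delta)^{1/2}$. The pressure $\Pi$ is smooth near $1$ and $\Pi'(1)>0$. After rescaling $x$, $t$ and $u$, we take $\Pi'(1)=1$.

The value $\sigma=2$ gives the Euler--Poisson system for electrons. The case $(d,\sigma)=(2,1)$ describes a planar layer of charges that repel each other by the three-dimensional Coulomb force.

\subsection{Main result}
Without the interaction force, small smooth perturbations can break down in finite time \cite{Si}. Guo \cite{G} showed that the Poisson force prevents this for irrotational flows in $\R^3$. His neutrality assumption was removed in \cite{GMP}, and the two-dimensional problem was solved in \cite{IP,LW}. These works use spatial decay of the data. Hou and Yin \cite{HY} dispensed with it for quasilinear Klein--Gordon equations in three dimensions, and pointed out the application to $\sigma=2$. In two dimensions they obtained the lifespan $\exp(c\eps^{-2})$ for Sobolev data of size $\eps$, and global solutions under a weighted assumption.

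For $0<\sigma<2$, local solutions and singularity formation are studied in \cite{CJ22}. Global smooth solutions are known for the damped pressureless system \cite{CJ23} and for expanding flows near vacuum \cite{DD,CJL0}. The closest result to ours is that of Choi, Jung and Lee \cite{CJL}. To state it, put $n=\rho-1$, $w=(n,u)$, $w_0=w(0)$, and
\[
a=1-\frac\sigma2,\qquad
\beta=\begin{cases}\frac d2&\text{if }0<\sigma\le1\text{ or }\sigma=2,\\ \frac d2-\frac16&\text{if }1<\sigma<2,\end{cases}
\qquad \beta_r=\beta\Big(1-\frac2r\Big).
\]
For $d=3$, $\sigma<2$ and $\Pi=\rho^3/3$, they prove that irrotational data with
\begin{equation}\label{old}
\||\nabla|^{-a}w_0\|_{H^{2k}}+\|w_0\|_{W^{k+3(1-2/r),r'}}\ll1,\qquad k\ge16,\quad r<\infty,\quad \beta_r>1,
\end{equation}
give global solutions that decay like $t^{-\beta_r}$ in $W^{k,r}$. They leave the case $r=\infty$ open. \'Swierczewska-Gwiazda, Xu and Zhang \cite{SXZ} treat a viscous version uniformly in the viscosity. They allow general power laws and $H^{20}$ data, but still assume spatial decay and $r<\infty$.

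Let $X^s$ be the space of real $w=(n,u)$ with $\nabla\times u=0$ and
\[
\|w\|_{X^s}:=\|w\|_{H^s}+\||\nabla|^{-\sigma/2}n\|_{L^2}<\infty .
\]
The square of the last term is twice the interaction energy. Set
\[
Q(\xi)=(1+|\xi|^{-\sigma})^{1/2},\qquad p(\xi)=|\xi|Q(\xi),\qquad S(t)=e^{itp(|\nabla|)},\qquad
\alpha=Q(|\nabla|)n+i\frac{\nabla}{|\nabla|}\cdot u .
\]
Then $\|\alpha\|_{H^s}\sim\|w\|_{X^s}$, and $S(t)$ is the linearized flow for $\alpha$. We say that a solution \emph{scatters in $H^s$} if $S(-t)\alpha(t)$ converges in $H^s$ as $t\to\infty$. The constants $\eps_0$ and $C$ below depend only on $\sigma$, $\Pi$ and the exponents in the statement.

\begin{theorem}\label{T1}
Let $d=3$, $0<\sigma\le2$ and $s>4+2\sigma$. There is $\eps_0>0$ such that, if $\eps:=\|w_0\|_{X^s}\le\eps_0$, then \eqref{ER} has a unique global solution $w\in C(\R_+;X^s)$. It scatters in $H^s$, and
\[
\sup_{t\ge0}\|w(t)\|_{X^s}+\|w\|_{L^2(\R_+;W^{1,\infty})}\le C\eps .
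\]
\end{theorem}

\begin{theorem}\label{T2}
Let $d=3$, $0<\sigma<2$, and let $2<r\le\infty$ satisfy $\beta_r>1$. Let $k\ge4$ be an integer, $s>k+5$ and $\ell>k+\frac52(1-\frac2r)$. There is $\eps_0>0$ such that, if $\eps:=\|w_0\|_{X^s}\le\eps_0$ and $w_0\in B^\ell_{r',\infty}$, then
\[
\|w(t)\|_{W^{k,r}}\le C(1+t)^{-\beta_r}\big(\eps+\|w_0\|_{B^\ell_{r',\infty}}\big).
\]
For $r=\infty$ the rate is $t^{-3/2}$ if $\sigma\le1$ and $t^{-4/3}$ if $\sigma>1$. It is sharp: there are arbitrarily small Schwartz data with $\liminf_{t\to\infty}t^\beta\|w(t)\|_{L^\infty}>0$.
\end{theorem}

\begin{theorem}\label{T3}
Let $d=2$.
\begin{itemize}
\item[(i)] Let $0<\sigma\le1$ or $\sigma=2$, and let $s>s'>3+2\sigma+\max\{1,1/\sigma\}$. There is $\eps_0>0$ such that, if $\eps:=\|w_0\|_{X^s}\le\eps_0$, then \eqref{ER} has a unique global solution $w\in C(\R_+;X^s)$. It scatters in $H^{s'}$, and
\[
\sup_{t\ge0}\|w(t)\|_{X^{s'}}+\|w\|_{L^4(\R_+\times\R^2)}\le C\eps .
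\]
\item[(ii)] Let $1<\sigma<2$ and $s\ge20$. There is $\eps_0>0$ such that, if $\nabla\times u_0=0$ and $\eps:=\|w_0\|_{H^s}+\|w_0\|_{L^1}\le\eps_0$, then \eqref{ER} has a unique global solution $w\in C(\R_+;X^s)$. It scatters in $H^s$, and
\[
\|w(t)\|_{X^s}+(1+t)^{5/9}\|w(t)\|_{W^{5,6}}\le C\eps\qquad(t\ge0).
\]
\item[(iii)] For $1<\sigma<2$, the bound $\|w\|_{L^4(\R_+\times\R^2)}\le C\|w_0\|_{X^s}$ fails for small data, whatever the value of $s$.
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{old} makes $w_0$ small in $H^{2k-1}\cap L^{6/5}$, hence in $X^{2k-1}$ by Sobolev's inequality. Theorems \ref{T1} and \ref{T2} therefore contain the existence and decay statements of \cite{CJL}. Existence now needs neither an $L^{r'}$ norm nor a negative Sobolev norm of $u_0$, and eight derivatives suffice for every $\sigma<2$. The localized norm in Theorem \ref{T2} need not be small. For $\sigma=2$, Theorem \ref{T1} is essentially in \cite{HY} at higher regularity, whereas Theorem \ref{T3}(i) removes the spatial decay used in \cite{IP,LW,HY}. We know of no earlier result of the type of Theorem \ref{T3} for $\sigma<2$.
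\end{remark}

\begin{remark}
The two structural hypotheses are natural. The linearized solution with data $(n_0,0)\in L^2$ is bounded in $L^2$ only if $n_0\in\dot H^{-\sigma/2}$. Also, if $\|\nabla u(t)\|_{L^\infty}\lesssim(1+t)^{-\beta}$ with $\beta>1$, then the vorticity equation, solved backwards in time, forces $\nabla\times u_0=0$.
\end{remark}

\begin{remark}
One would like global existence for small $X^s$ data for all $d\in\{2,3\}$ and $0<\sigma\le2$. We do not prove this when $d=2$ and $1<\sigma<2$. Part (iii) shows that our key estimate is false there, but it does not show that solutions break down. We do not claim that the regularity thresholds are optimal, or that the arbitrarily small loss $s-s'$ in (i) is necessary.
\end{remark}

\subsection{Difficulties and strategy of the proof}
Data that are merely small in $X^s$ admit no uniform decay rate, so only space-time norms are available. At best these are square integrable in time, while the usual energy estimate needs $\nabla w\in L^1_tL^\infty_x$. Moreover, the quadratic phase vanishes at frequency zero when $\sigma<2$. In two dimensions the $L^2_tL^\infty_x$ Strichartz estimate is not available either.

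The general scheme, a quartic energy estimate combined with Strichartz estimates that lose derivatives, is that of Zheng \cite{Z} and Hou and Yin \cite{HY}. In two dimensions it gave them almost global solutions for Sobolev data. Ifrim and Tataru \cite{IT} conjectured that cubic quasilinear dispersive flows are global for such data, and proved it for Schr\"odinger flows. Ifrim, Pineau and Tataru \cite{IPT} proved it for gravity waves, at much lower regularity than we consider, using interaction Morawetz estimates. Our route is more elementary.

\medskip
\textbf{Step 1} (Normal transformation). We bound the kernel of Shatah's transformation \cite{Sh} in $L^1$ on each dyadic block. The bilinear estimates then hold for all Lebesgue exponents, including $1$ and $\infty$.

\medskip
\textbf{Step 2} (Space-time and decay estimates). For Sobolev data we use the spaces $U^2$ and $V^2$, following Schottdorf's treatment of semilinear Klein--Gordon equations \cite{Sch}. High modulations cost only the square root of the phase, and this is what handles small $\sigma$ in two dimensions. For localized data we use Step 1.

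\medskip
\textbf{Step 3} (Quartic energy estimates). We build a modified energy in the spirit of \cite{HITW}. Its derivative is bounded by two low-order factors in $L^r$ and two top-order factors in $L^q$, where $\frac1q+\frac1r=\frac12$. The constant is independent of $r$.

\medskip
\textbf{Step 4} (The missing endpoint). For $d=3$ we take $r=\infty$. For $d=2$ the $L^q_tL^r_x$ Strichartz constant is $O(\sqrt r)$. To control the frequency $L$ we take $r\approx\log L$, which costs only a factor $L^{C\eps^2}$, uniformly in time. This adapts Yudovich's optimization over exponents \cite{Y}, and the outcome resembles the losing estimates of \cite{BC}.

\subsection{Notation and preliminaries}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, $\jb{x}=(1+|x|^2)^{1/2}$ and $g^z=g(\cdot-z)$. Fourier multipliers are identified with their symbols, and radial symbols with functions of $|\xi|$. Repeated coordinate indices are summed. The letters $\lambda,\mu,\nu$ denote dyadic numbers. The Littlewood--Paley piece $f_\lambda=P_\lambda f$ has frequencies in $\lambda/2\le|\xi|\le2\lambda$, and $\|f\|_{B^\ell_{r,\infty}}=\|P_{\le1}f\|_r+\sup_{\lambda>1}\lambda^\ell\|f_\lambda\|_r$.

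A multiplier $M$ has \emph{size $K$ at frequency $\lambda$} if it is supported in $|\xi|\sim\lambda$ and $|\nabla^jM|\lesssim_j K\lambda^{-j}$ for all $j$. Its norm on every $L^r$ is then $O(K)$. We fix an integer $N\ge s+2$ and put
\[
c_{\lambda,r}=\jb{\lambda}^{-N}\|w\|_r+\sum_{\nu\ge1}\min\{1,(\nu/\lambda)^N\}\|w_\nu\|_r .
\]

\begin{lemma}\label{product}
Let $F$ be smooth near $0$ and vanish there to order $j\ge1$. Let $\|w\|_\infty$ be small, and let $M$ have size $1$ at frequency $\lambda$. Uniformly for exponents in $[1,\infty]$,
\begin{align}
\|MF(w)\|_{r_0}&\lesssim\|w\|_{r_1}^{j-1}c_{\lambda,r_2},&&\tfrac1{r_0}=\tfrac{j-1}{r_1}+\tfrac1{r_2},\label{p1}\\
\lambda\|[M,f]g\|_{r_0}+\|[M,f]\nabla g\|_{r_0}&\lesssim\|\nabla f\|_{r_1}\|g\|_{r_2},&&\tfrac1{r_0}=\tfrac1{r_1}+\tfrac1{r_2},\label{p2}\\
\|[M,F(w)]\nabla w\|_{r_0}&\lesssim\|w\|_{W^{1,r_1}}^jc_{\lambda,r_2},&&\tfrac1{r_0}=\tfrac j{r_1}+\tfrac1{r_2},\quad\lambda\gtrsim1.\label{p3}
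\end{align}
\end{lemma}
\begin{proof}
Write $F(w)=F(P_{\le1}w)+\sum_{\nu>1}F_\nu$, where $F_\nu=\int_0^1F'(P_{<\nu}w+\tau w_\nu)w_\nu\,d\tau$. The chain rule and Bernstein's inequality give $\|\nabla^lF_\nu\|_{r_0}\lesssim\nu^l\|w\|_{r_1}^{j-1}\|w_\nu\|_{r_2}$. The first term obeys the same bound with $1$ and $w$ in place of $\nu$ and $w_\nu$. Taking $l=0$ or $l=N$ proves \eqref{p1}.

Estimate \eqref{p2} follows from $[M,f]g=\int\check M(y)(f^y-f)g^y\,dy$, with one integration by parts for the second term.

For \eqref{p3}, apply \eqref{p2} with $g=P_{>\delta\lambda}w$, where $\delta$ is small and fixed. The remaining part is $M(F(w)\nabla P_{\le\delta\lambda}w)$. It involves only frequencies $\sim\lambda$ of $F(w)$, so \eqref{p1} applies.
\end{proof}

Let $h(n)=\int_1^{1+n}\Pi'(y)y^{-1}dy$ and $b=h'(n)-1=O(n)$. We use the following standard local theory, whose proof is recalled in Appendix \ref{local}.

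\begin{lemma}\label{LWP}
Let $s>4$. There is $c_0>0$ such that each $w_0\in X^s$ with $\|w_0\|_{W^{1,\infty}}<c_0$ generates a unique maximal solution $w\in C([0,T^*);X^s)$. If $T^*<\infty$, then $\sup_{t<T^*}\|w\|_{W^{1,\infty}}\ge c_0$. The energy
\[
\mathcal H=\int\Big(\rho|u|^2+2\int_0^nh(y)\,dy+\big||\nabla|^{-\sigma/2}n\big|^2\Big)dx
\]
is conserved, and $\mathcal H\sim\|\alpha\|_2^2$ while $\|n\|_\infty\le c_0$.
\end{lemma}

\subsection{Organization of the paper}
Section \ref{s2} sets up the normal transformation. Section \ref{s3} contains the space-time and decay estimates. The bounds on the phase and the kernel are proved in Section \ref{s4}. Section \ref{s5} gives the energy estimate and completes the existence and decay proofs. The sharpness statements are proved in Appendix \ref{sharp}.

\section{Normal transformation}\label{s2}
Let $R=\nabla/|\nabla|$ and $v=-R\cdot u$, so that $u=Rv$ and $\alpha=Qn-iv$. Since $u\cdot\nabla u=\frac12\nabla|u|^2$, the system becomes
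\begin{equation}\label{eq}
(\pa_t-ip)\alpha=\cN:=p\Big[-R\cdot(nu)+iQ^{-1}\big(\tfrac12|u|^2+h(n)-n\big)\Big].
\end{equation}
Note that $p(\lambda)\sim\lambda^a$ for $\lambda\le1$ and $p(\lambda)\sim\lambda$ for $\lambda\ge1$. By \eqref{p1},
\begin{equation}\label{N}
\|\cN_\lambda\|_{r_0}\lesssim p(\lambda)\|w\|_{r_1}c_{\lambda,r_2},\qquad\tfrac1{r_0}=\tfrac1{r_1}+\tfrac1{r_2}.
\end{equation}
We split $\cN=\cN^{(2)}+\cN^{(3)}$, where $\cN^{(3)}=i|\nabla|\big(h(n)-n-\frac12h''(0)n^2\big)$. With $\alpha^+=\alpha$ and $\alpha^-=\bar\alpha$, the quadratic part $\cN^{(2)}$ is a finite linear combination of terms
\begin{equation}\label{quad}
p\,\mathcal R_0\big(\mathcal R_1\alpha^{\iota_1}\cdot\mathcal R_2\alpha^{\iota_2}\big),\qquad \mathcal R_j\in\{Q^{-1},R_1,\dots,R_d\},\quad\iota_j\in\{+,-\}.
\end{equation}

For $\xi_1+\xi_2+\xi_3=0$ and any signs, let $\Phi=\sum_{j=1}^3\iota_jp(\xi_j)$. Let $\mu\le\nu\le\nu'$ with $\nu\sim\nu'$. We say that $\fm(\xi_1,\xi_2)$ has \emph{size $K$ on the block $(\mu,\nu,\nu')$} if it is supported where $|\xi_1|\sim\mu$ and $|\xi_2|\sim|\xi_3|\sim\nu$, and $|\nabla_{\xi_1}^j\nabla_{\xi_2}^l\fm|\lesssim_{j,l}K\mu^{-j}\nu^{-l}$ for all $j,l$. The trilinear form with symbol $\fm$ is
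\[
\Lambda_\fm(f,g,g')=\iint\check\fm(y,z)\int f^yg^zg'\,dx\,dy\,dz .
\]
It satisfies H\"older's inequality with constant $\|\check\fm\|_{L^1}$. The next two results are proved in Section \ref{s4}.

\begin{lemma}\label{phase}
If $x=\min_j|\xi_j|>0$, then $|\Phi|\gtrsim\min\{x^a,x^{1-\sigma}\}+x\sin^2\angle(\xi_1,\xi_2)$.
\end{lemma}

\begin{proposition}\label{kernel}
Let $\fm$ have size $1$ on the block $(\mu,\nu,\nu')$, and let $\fk(y,z)$ be the inverse Fourier transform of $\fm/\Phi$. Then
\[
\|\fk\|_{L^1}\lesssim\gamma(\mu):=\frac{\jb{\mu}^{2\sigma}}{p(\mu)},\qquad \big\|\nu|z|\fk\big\|_{L^1}\lesssim\jb{\mu}\gamma(\mu).
\]
If $\iota_2=\iota_3$ and $\mu\ll\nu$, then also $\|\fk\|_{L^1}\lesssim1/p(\nu)$.
\end{proposition}

Let $B(\alpha,\alpha)$ be obtained from $\cN^{(2)}$ by dividing the symbol of each term \eqref{quad} by $i(\iota_1p(\xi_1)+\iota_2p(\xi_2)-p(\xi_1+\xi_2))$. Then
\begin{equation}\label{NF}
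(\pa_t-ip)\big(\alpha-B(\alpha,\alpha)\big)=\mathcal C:=\cN^{(3)}-B(\cN,\alpha)-B(\alpha,\cN).
\end{equation}
For $\mu\le\nu$ and $\frac1{r_0}=\frac1{r_1}+\frac1{r_2}$ we have
\begin{equation}\label{B}
\|P_\lambda B(f_\mu,g_\nu)\|_{r_0}+\|P_\lambda B(g_\nu,f_\mu)\|_{r_0}\lesssim\gamma(\mu)\jb{\nu}\|f_\mu\|_{r_1}\|g_\nu\|_{r_2},
\end{equation}
and the left side vanishes unless $\lambda\lesssim\nu$. Indeed, Proposition \ref{kernel} gives the constant $p(\lambda)\gamma(\mu)$ if $\mu\le\lambda$. If $\lambda<\mu$, it gives $p(\lambda)\gamma(\lambda)\le p(\mu)\gamma(\mu)$.

The quantity that will drive the energy estimate is
\[
A_r=\|w\|_r+\sum_\mu\varpi(\mu)\|\alpha_\mu\|_r,\qquad
\varpi(\mu):=\mu\jb{\mu}\gamma(\mu)\sim\begin{cases}\mu^{\sigma/2},&\mu\le1,\\ \mu^{1+2\sigma},&\mu\ge1.\end{cases}
\]
Uniformly in $r$,
\begin{equation}\label{A}
\|w\|_{W^{1,r}}+\sum_\mu\varpi(\mu)c_{\mu,r}\lesssim A_r,\qquad A_\infty\lesssim\|w\|_{X^{3+2\sigma}}.
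\end{equation}

\section{Space-time and decay estimates}\label{s3}
\subsection{Linear flow}
The following bounds are of the type proved in \cite{GPW,CJL}.

\begin{lemma}\label{disp}
We have $\|S(t)f_\lambda\|_\infty\lesssim K_\lambda(t)\|f_\lambda\|_1$, where
\[
K_\lambda(t)=\begin{cases}\lambda^d(1+\lambda^a|t|)^{-\beta},&\lambda\le1,\ \sigma<2,\\
\lambda^d(1+\lambda|t|)^{-\frac{d-1}2}(1+|t|/\lambda)^{\frac{d-1}2-\beta},&\lambda\ge1.\end{cases}
\]
If $\sigma=2$, the bound for $\lambda=1$ also holds with $P_{\le1}$ in place of $P_1$.
\end{lemma}
\begin{proof}
The last claim is the usual Klein--Gordon estimate. For the others, compute
\[
p'(y)=\frac{a+y^\sigma}{y^{\sigma/2}(1+y^\sigma)^{1/2}},\qquad
p''(y)=\frac{\sigma((\sigma-1)y^\sigma-a)}{2y^{1+\sigma/2}(1+y^\sigma)^{3/2}} .
\]
Thus $p''$ has one simple zero $y_0>0$ if $1<\sigma<2$, and no zero otherwise. In polar coordinates, the kernel to be estimated is
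\[
\lambda^d\sum_\pm\int e^{i(tp(\lambda y)\pm\lambda y|x|)}\mathfrak a_\pm(\lambda y|x|)\chi(y)\,dy,\qquad
|\mathfrak a_\pm^{(j)}(y)|\lesssim(1+y)^{-\frac{d-1}2-j},
\]
with $\chi\in C_c^\infty(0,\infty)$. We may assume that $\tau=|t|p(\lambda)\ge1$. On the support of $\chi$ we have $\pa_yp(\lambda y)\sim p(\lambda)$, and the higher derivatives are $O(p(\lambda))$.

If $\lambda|x|\ll\tau$, integration by parts bounds the integral by $\tau^{-2}$. Otherwise the amplitude and its derivative are $O(\tau^{-(d-1)/2})$. The second derivative of the phase has size $\gtrsim\tau$ for $\lambda\le1$ and $\gtrsim|t|/\lambda$ for $\lambda\ge1$. The only exceptions are the finitely many $\lambda\sim y_0$, for which $|p''|+|p'''|\gtrsim1$. Van der Corput's lemma \cite[Chapter VIII]{St} supplies the remaining factor, with exponent $\frac12$ in general and $\frac13$ in the exceptional case.
\end{proof}

For $2\le r\le\infty$, set $\cS^r=L^q_tL^r_x$, where $\frac1q+\frac1r=\frac12$. For such a pair $\cS^q=L^r_tL^q_x$, so that $\cS^r\cdot\cS^q\subset L^2_{t,x}$. Let $\kappa(\lambda)=\lambda^{d-a}$ for $\lambda\le1$ and $\kappa(\lambda)=\lambda^2$ for $\lambda\ge1$. In the rest of this subsection and in the next one, when $\sigma=2$ we use only dyadic numbers $\lambda\ge1$, and $P_1$ stands for $P_{\le1}$.

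\begin{lemma}\label{str}
Suppose $\beta\ge1$, that is, $d=3$, or $d=2$ and $\sigma\notin(1,2)$. Uniformly for $2\le r<\infty$,
\[
\|S(t)f_\lambda\|_{\cS^r}\lesssim\sqrt r\,\kappa(\lambda)^{1/q}\|f_\lambda\|_2 .
\]
If $d=3$, this holds for $r=\infty$ with $\sqrt r$ replaced by $\log^{1/2}(2+\lambda)$.
\end{lemma}
\begin{proof}
We have $K_\lambda(t)\lesssim\kappa(\lambda)/|t|$. Hence the $L^{r'}\to L^r$ norm of the localized flow is $O((\kappa(\lambda)/|t|)^{2/q})$. By Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{L}, convolution with $|t|^{-2/q}$ maps $L^{q'}(\R)$ to $L^q(\R)$ with norm
\[
\pi^{2/q-1/2}\,\Gamma(1/r)/\Gamma(1/2+1/r)=O(r).
\]
The $TT^*$ argument gives the first claim. For the second, use Young's inequality and $\|K_\lambda\|_{L^1_t}\lesssim\kappa(\lambda)\log(2+\lambda)$.
\end{proof}

\subsection{Space-time estimates}
Let $U^q$ be the atomic space with atoms $S(t)\sum_j1_{I_j}(t)\phi_j$. Here the $I_j$ are finitely many disjoint half-open intervals, possibly unbounded, and $\sum_j\|\phi_j\|_2^q\le1$. Let $V^2$ consist of the right-continuous functions $f$ for which $S(-t)f$ is bounded and has finite $2$-variation in $L^2$. These are the spaces of \cite{HHK}, with the free solutions added. Define
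\[
\Gamma_{<m}=S(t)\psi(-i\pa_t/m)S(-t),\qquad \Gamma_{\ge m}=1-\Gamma_{<m},
\]
where $\psi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. We use three facts from \cite[Section 2]{HHK}.
\begin{itemize}
\item $U^2\subset V^2\subset U^q$ for $q>2$.
\item If $F\in L^1(0,T;L^2)$ is extended by zero, then its Duhamel integral lies in $U^2$. Its norm is $\lesssim\sup|\int_0^T\jb{F,W}\,dt|$, the supremum being over $\|W\|_{V^2}\le1$.
\item $\Gamma_{<m}$ is bounded on $V^2$ and on $L^\infty_tL^2_x$, and $\|\Gamma_{\ge m}f\|_{L^2_{t,x}}\lesssim m^{-1/2}\|f\|_{V^2}$.
\end{itemize}
Plancherel's theorem also gives $\|\Gamma_{\ge m}f\|_{L^2_{t,x}}\lesssim m^{-1}\|(\pa_t-ip)f\|_{L^2_{t,x}}$. Testing on atoms shows that Lemma \ref{str} extends to $U^q\supset U^2$ \emph{with the same constants}. For $r<\infty$ it therefore extends to $V^2$, with a constant depending on $r$.

\begin{proposition}\label{ST}
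Suppose $\beta\ge1$. Let $\vartheta=1$ if $d=3$ and $\vartheta=\min\{1,\sigma\}$ if $d=2$, and let $s>3+2\sigma+1/\vartheta$. If a solution satisfies $\sup_{[0,T]}\|w\|_{X^s}\le\eta$ with $\eta$ small, then
\[
\|A_r\|_{L^q(0,T)}\lesssim\sqrt r\,\eta\quad(4\le r<\infty),\qquad \|A_\infty\|_{L^2(0,T)}\lesssim\eta\quad\text{if }d=3,
\]
uniformly in $r$ and $T$. If the hypothesis holds for all $T$, then the solution scatters in $L^2$.
\end{proposition}
\begin{proof}
Choose $s_1>2+2\sigma$ and $\delta>0$ with $\vartheta(s-s_1-1-\delta)\ge1+\delta$. In particular $s\ge s_1+2+2\delta$. Since $d-a>a(1+\vartheta)$, we can fix a pair $(q,r)$, $4\le r<\infty$, with
\begin{equation}\label{choice}
4s/r\le\delta,\qquad (d-a)/q>a(1+\vartheta)/2 .
\end{equation}
The constants in the proof of \eqref{claim} below may depend on this pair.

Extend $\alpha$ from $[0,T]$ to $\R$ by free solutions, and set $Y=\eta+\sup_\lambda\jb{\lambda}^{s_1}\|\alpha_\lambda\|_{U^2}$. Then $Y$ is continuous in $T$, because $\cN\in C_tH^{s-1}$, and $Y\lesssim\eta$ for $T=0$. We claim that if $Y\le1$, then
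\begin{equation}\label{claim}
\|\alpha_\lambda-S(t)\alpha_\lambda(0)\|_{U^2}\lesssim\min\{\lambda^{a/2},\lambda^{-s_1}\}Y^2 .
\end{equation}
Granting this, a continuity argument gives $Y\lesssim\eta$. Summing the $U^2$ version of Lemma \ref{str} gives the bounds for $A_r$, since $s_1>2+2\sigma$. If the hypothesis holds for all $T$, each $S(-t)\alpha_\lambda$ has finite $2$-variation on $\R_+$ and so converges. Low frequencies are uniformly small by \eqref{claim}, and high frequencies by the $X^s$ bound. This gives scattering.

$\bullet$ \emph{Preliminary bounds.} By Lemma \ref{str}, and by interpolation of $\cS^q$ between $\cS^2$ and $\cS^4$,
\begin{equation}\label{pre}
\|\alpha_\nu\|_{\cS^r}\lesssim\frac{\kappa(\nu)^{1/q}}{\jb{\nu}^{s_1}}Y,\qquad
\|\alpha_\nu\|_{\cS^4}\lesssim\frac{\kappa(\nu)^{1/4}}{\jb{\nu}^{s_1}}Y,\qquad
\|\alpha_\nu\|_{\cS^q}\lesssim\jb{\nu}^{\delta-s}Y .
\end{equation}
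These bounds remain true after applying $\Gamma_{<m}$ or $\mathcal R_j$, and we omit the $\mathcal R_j$ from now on. Summing Lemma \ref{str} shows that $w$ is $O(Y)$ in each of the three spaces. Hence $\|c_{\nu,q}\|_{L^r_t}\lesssim\jb{\nu}^{\delta-s}Y$. By \eqref{N}, and by \eqref{eq} for low frequencies, we have on $[0,T]$
\begin{equation}\label{N2}
\|\cN_\nu\|_{L^2_{t,x}}\lesssim\jb{\nu}^{1+\delta-s}Y^2,\qquad
\sum_{\mu\le1}\mu^{-2a}\|\cN_\mu\|_{L^2_{t,x}}^2\lesssim\|w\|_{\cS^4}^4\lesssim Y^4 .
\end{equation}
Interpolating the two bounds for $\Gamma_{\ge m}$ with weights $1-\vartheta$ and $\vartheta$ gives
\begin{equation}\label{mod}
\|\Gamma_{\ge m}\alpha_\nu\|_{L^2_{t,x}}\lesssim m^{-(1+\vartheta)/2}\jb{\nu}^{-s_1-1-\delta}Y .
\end{equation}
Set $m_\mu=c\min\{\mu^a,\mu^{-\sigma}\}\le1$, with $c>0$ small. From \eqref{N2}, \eqref{pre} and \eqref{choice},
\begin{equation}\label{sums}
\sum_\mu\|\Gamma_{\ge m_\mu}\alpha_\mu\|_{L^2_{t,x}}^2\lesssim Y^4,\qquad
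\sum_\mu m_\mu^{-(1+\vartheta)/2}\|\Gamma_{<m_\mu}\alpha_\mu\|_{\cS^r}\lesssim Y .
\end{equation}

We now test $\cN_\lambda$ against a function $W$ with $\|W\|_{V^2}\lesssim1$, supported in $[0,T)$ and at frequency $\lambda$. We move $p\mathcal R_0$ onto $W$, at the cost of a factor $p(\lambda)$. Note that $\|W\|_{\cS^q}\lesssim\jb{\lambda}^\delta$ and $\|W\|_{\cS^r}\lesssim\jb{\lambda}$.

$\bullet$ \emph{The cubic term.} By \eqref{p1} it contributes
\[
p(\lambda)\|w\|_{\cS^r}^2\|c_{\lambda,q}\|_{L^r_t}\|W\|_{\cS^q}\lesssim p(\lambda)\jb{\lambda}^{2\delta-s}Y^3 .
\]

The quadratic terms are integrals of $\alpha_\mu^\pm\alpha_\nu^\pm\overline W$ with $\mu\le\nu$. Let $\mu_*=\min\{\mu,\lambda\}$. By Lemma \ref{phase}, such an integral vanishes if $\Gamma_{<m_{\mu_*}}$ is applied to each of $\alpha_\mu,\alpha_\nu,W$, provided $c$ is small. Indeed, the three temporal frequencies then cannot add up to zero.

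$\bullet$ \emph{The case $\mu>\lambda/16$.} Here $\nu\sim\mu$, and one of the three factors carries $\Gamma_{\ge m}$ with $m\sim m_\lambda$. We put that factor in $L^2_{t,x}$ and the other two in $\cS^4$. The total is
\[
\lesssim p(\lambda)m_\lambda^{-1/2}\sum_{\nu\gtrsim\lambda}\kappa(\nu)^{1/2}\jb{\nu}^{-2s_1}Y^2\lesssim\min\{\lambda^{a/2},\lambda^{-s_1}\}Y^2 .
\]

$\bullet$ \emph{The case $\mu\le\lambda/16$.} Here $\nu\sim\lambda$. We first sum the functions $\Gamma_{\ge m_\mu}\alpha_\mu$ over $\mu$. They are almost orthogonal, so the sum is $O(Y^2)$ in $L^2_{t,x}$ by \eqref{sums}. Its contribution is
\[
\lesssim p(\lambda)Y^2\|\alpha_\nu\|_{\cS^q}\|W\|_{\cS^r}\lesssim p(\lambda)\jb{\lambda}^{1+\delta-s}Y^3 .
\]
The remaining part is bounded by
\[
p(\lambda)\sum_\mu\|\Gamma_{<m_\mu}\alpha_\mu\|_{\cS^r}\Big(\|\Gamma_{\ge m_\mu}\alpha_\nu\|_{L^2_{t,x}}\|W\|_{\cS^q}+\|\Gamma_{<m_\mu}\alpha_\nu\|_{\cS^q}\|\Gamma_{\ge m_\mu}W\|_{L^2_{t,x}}\Big).
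\]
By \eqref{pre}, \eqref{mod} and \eqref{sums}, this is $O(p(\lambda)\jb{\lambda}^{-s_1-1}Y^2)$. All the contributions satisfy \eqref{claim}.
\end{proof}

\subsection{Decay estimates}
Let $\sigma<2$ and $\sup_{[0,T]}\|w\|_{X^s}\le\eta$. We treat two settings together.
\begin{itemize}
\item[(D3)] $d=3$, the exponents are as in Theorem \ref{T2}, $k_1=\min\{s-5,\ \ell-\frac52(1-\frac2r)\}>k$, and $\cD=\eta+\|w_0\|_{B^\ell_{r',\infty}}$.
\item[(D2)] $d=2$, $1<\sigma<2$, $s\ge20$, $r=6$, $k_1=16/3$, $\|w_0\|_1\le\eta$, and $\cD=\eta$.
\end{itemize}
In both settings we can fix $\delta\in(0,\frac15)$ with
\[
a+\delta\le\min\{1,\ d(\tfrac12-\tfrac1r)\},\qquad (d-a\beta)(1-\tfrac2r)\ge1+\delta .
\]
Define
\[
\|f\|_Z=\sup_{\lambda\le1}\lambda^{-a-\delta}\|f_\lambda\|_r+\sup_{\lambda\ge1}\lambda^{k_1}\|f_\lambda\|_r .
\]
Bernstein's inequality gives $\|f\|_Z\lesssim\|f\|_{H^s}$.

\begin{proposition}\label{decay}
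In either setting, if $\eta$ is small, then for $0\le t\le T$
\[
\|\alpha(t)\|_Z\lesssim\cD\jb{t}^{-\beta_r},\qquad \|\alpha(t)-S(t)\alpha(0)\|_Z\lesssim\eta\cD\jb{t}^{-\beta_r}.
\]
If (D2) holds for all $T$, then the solution scatters in $L^2$.
\end{proposition}
\begin{proof}
Write $Z=\|\alpha(t)\|_Z\lesssim\eta$ and $[f]_\varrho=\sup_\lambda\jb{\lambda}^{s-2}\|f_\lambda\|_{\varrho'}$. We have
\begin{equation}\label{Zb}
\sum_{\mu\le\nu}\gamma(\mu)\|\alpha_\mu\|_r\lesssim\min\{1,\nu^\delta\}Z,\qquad c_{\mu,r}\lesssim\jb{\mu}^{-k_1}Z,\qquad c_{\mu,2}\lesssim\jb{\mu}^{-s}\eta .
\end{equation}

$\bullet$ \emph{The linear term.} Let $\varrho=r$, or let $\varrho=10$ and $r=\infty$. By Lemma \ref{disp}, interpolation and Bernstein's inequality, the $L^{\varrho'}\to L^r$ norm of $S(t)$ at frequency $\lambda$ is $O(\jb{t}^{-\beta_\varrho})$ times $\lambda^{1+\delta}$ for $\lambda\le1$, and times $\lambda^d$ for $\lambda\ge1$. Since $k_1+d\le s-2$,
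\begin{equation}\label{Zlin}
\|S(t)f\|_Z\lesssim\jb{t}^{-\beta_\varrho}[f]_\varrho .
\end{equation}
We also claim that $\|S(t)\alpha(0)\|_Z\lesssim\cD\jb{t}^{-\beta_r}$. For $t\le1$ this follows from the $H^s$ bound. For $t\ge1$ and $\lambda\le1$, use $\|\alpha_\lambda(0)\|_{r'}\lesssim\lambda^{a-1}\cD$. For $t\ge1$ and $\lambda\ge1$, use $K_\lambda(t)\lesssim\lambda^{(d+2)/2}t^{-\beta}$. In (D2) the required bound on the data is
\[
\|P_\lambda w_0\|_{6/5}\le\|P_\lambda w_0\|_1^{2/3}\|P_\lambda w_0\|_2^{1/3}\lesssim\jb{\lambda}^{-20/3}\eta .
\]

$\bullet$ \emph{The quadratic terms.} By \eqref{B} and \eqref{Zb}, the norm of $P_\lambda B(\alpha,\alpha)$ in $L^{r_0}$, $\frac1{r_0}=\frac1r+\frac12$, is $O(\jb{\lambda}^{1-s}\eta Z)$. Bernstein's inequality gives $\|B(\alpha,\alpha)\|_Z\lesssim\eta Z$. In (D2) it also gives $\|B(\alpha,\alpha)\|_2\lesssim\eta Z$.

At $t=0$, let $\frac1{r_1}=\frac12-\frac1r$. For $\mu\le1$,
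\[
\gamma(\mu)\|\alpha_\mu(0)\|_{r_1}\lesssim\mu^{-1}\|P_\mu w_0\|_{r_1}\lesssim\mu^{1/3}\cD,
\]
by Bernstein's inequality from $L^{r'}$ in (D3) and from $L^1$ in (D2). The sum of the same quantity over $\mu\ge1$ is $O(\eta)$. Hence \eqref{B}, with the high-frequency factor in $L^2$, gives $[B(\alpha,\alpha)(0)]_r\lesssim\eta\cD$.

$\bullet$ \emph{The cubic term.} We claim that
\begin{equation}\label{cubic}
[\mathcal C]_\varrho\lesssim\eta^3(Z/\eta)^\theta\qquad\text{for }6\le\varrho\le r,\quad0\le\theta<\theta_\varrho:=\frac{1/2+1/\varrho}{1/2-1/r}.
\end{equation}
Now let $\frac1{r_1}=\frac12-\frac1\varrho$ and $\frac1{r_2}=\frac1{r_1}-\frac1r$. Both $2r_1$ and $r_2$ lie in $[2,6]$, and interpolation gives
\[
\|w\|_{2r_1}^2+Z\|w\|_{r_2}\lesssim\eta^2(Z/\eta)^{\theta_\varrho}.
\]
By \eqref{p1}, $[\cN^{(3)}]_\varrho\lesssim\eta\|w\|_{2r_1}^2$. Next consider the pieces of $B(\cN,\alpha)$ and $B(\alpha,\cN)$ in which $\alpha$ has the lower frequency. We put $\alpha$ in $L^r$ and use \eqref{N} with exponents $(r_2,2)$. By \eqref{B} and \eqref{Zb}, they contribute $O(\eta Z\|w\|_{r_2})$.

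In the other pieces we put $\alpha$ in $L^2$, and it remains to sum $\gamma(\mu)\|\cN_\mu\|_{r_1}$. For $\mu\ge1$ this is $O(\mu^{2\sigma-k_1}Z\|w\|_{r_2})$, which is summable. For $\mu\le1$, take $r_3<r_1$ close to $r_1$. Then \eqref{eq} and Bernstein's inequality give
\[
\gamma(\mu)\|\cN_\mu\|_{r_1}\lesssim\mu^{d/r_3-d/r_1}\|w\|_{2r_3}^2\lesssim\mu^{d/r_3-d/r_1}\eta^2(Z/\eta)^\theta .
\]
The positive power of $\mu$ makes both low-frequency sums converge. This proves \eqref{cubic}.

$\bullet$ \emph{Conclusion.} Let $\mathcal Z=\sup_{[0,T]}\jb{t}^{\beta_r}Z$. By \eqref{NF},
\[
\|\alpha(t)-S(t)\alpha(0)\|_Z\lesssim\eta(\cD+\mathcal Z)\jb{t}^{-\beta_r}+\int_0^t\|S(t-\tau)\mathcal C(\tau)\|_Z\,d\tau .
\]
We estimate the integral by \eqref{Zlin} and \eqref{cubic}.

In (D3) with $r<\infty$, take $(\varrho,\theta)=(r,1)$. For $r=\infty$, take $(\varrho,\theta)=(\infty,\frac78)$ on $(0,t/2)$ and $(\varrho,\theta)=(10,1)$ on $(t/2,t)$. Since $\frac78\beta>1$ and $\beta_{10}>1$, in each case the integral is $O(\eta^2(\eta+\mathcal Z)\jb{t}^{-\beta_r})$. We absorb the terms containing $\mathcal Z$ and obtain $\mathcal Z\lesssim\cD$.

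In (D2), take $(\varrho,\theta)=(6,\frac{19}{10})$. Since $\theta\beta_6=\frac{19}{18}>1$, we find $\mathcal Z\lesssim\eta+\eta\mathcal Z+\eta^{11/10}\mathcal Z^{19/10}$. A continuity argument gives $\mathcal Z\lesssim\eta$.

Both estimates follow. Finally, in (D2), \eqref{cubic} and Bernstein's inequality give $\|\mathcal C\|_2\lesssim\jb{t}^{-19/18}$, while $\|B(\alpha,\alpha)\|_2\to0$. Scattering follows from \eqref{NF}.
\end{proof}

\section{Estimates of the kernel}\label{s4}
\subsection{Estimates of the phase function}
As in \cite{GP,CJL}, we use the fact that $Q$ is decreasing.

\begin{proof}[Proof of Lemma \ref{phase}]
Let $x\le y\le z$ be the three lengths, so that $z\le x+y$. Since $p$ is increasing, $|\Phi|\ge\Phi_0:=p(x)+p(y)-p(z)$. On the one hand,
\[
\Phi_0\ge p(x)+p(y)-p(x+y)\ge x\big(Q(x)-Q(2x)\big)\sim x^{1-\sigma}/Q(x)\sim\min\{x^a,x^{1-\sigma}\}.
\]
On the other hand, if $\phi$ is the angle between the two shorter vectors, then
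\[
\Phi_0\ge(x+y-z)Q(z)\ge x+y-z=\frac{2xy(1-\cos\phi)}{x+y+z}\ge\frac x4\sin^2\phi .
\]
By the law of sines, $\sin\phi$ is the largest of the sines of the three angles.
\end{proof}

\subsection{Proof of Proposition \ref{kernel}}
We use the variables $(\zeta_1,\zeta_2)=(\xi_1/\mu,\xi_2/\nu)$. In them, $\fm$ has bounded support and bounded derivatives. We work on a neighborhood of this support of small fixed width.

If $\iota_2=\iota_3$ and $\mu\ll\nu$, then $|\Phi|\gtrsim p(\nu)$ and $p(\nu)/\Phi$ has bounded derivatives. All three claims follow.

In the other cases, $\Psi=\Phi/p(\mu)$ is bounded together with all its derivatives. This is clear if $\mu\sim\nu$. If $\mu\ll\nu$ and $\iota_2=-\iota_3$, it follows from
\[
p(\xi_1+\xi_2)-p(\xi_2)=\int_0^1\xi_1\cdot\nabla p(\xi_2+\tau\xi_1)\,d\tau,\qquad \mu Q(\nu)\le p(\mu).
\]
For $\mu\le1$, Lemma \ref{phase} gives $|\Psi|\gtrsim1$, and we are done.

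Let $\mu\ge1$ and $\delta=\mu^{-\sigma/2}$. Then $|\Psi|\gtrsim\delta^2+\sin^2\angle(\zeta_1,\zeta_2)$. Since $\Psi$ does not change sign locally and has bounded second derivatives, Taylor's formula gives $|\nabla\Psi|\lesssim|\Psi|^{1/2}$ on the support of $\fm$. Therefore $|\nabla^j(1/\Psi)|\lesssim|\Psi|^{-1-j/2}$. Integrating in the angle, we find that $G=\fm/\Psi$ satisfies
\[
\|G\|_{H^j(\R^{2d})}\lesssim\delta^{-2-j+\frac{d-1}2}.
\]
By the Cauchy--Schwarz inequality,
\[
\int_{\R^{2d}}(1+\delta|X|)|\check G(X)|\,dX\lesssim\delta^{-d}\big\|(1+\delta|X|)^{d+2}\check G\big\|_{L^2}\lesssim\delta^{-\frac{d+5}2}\le\mu^{2\sigma}.
\]
Since $X=(\mu y,\nu z)$ and $\delta^{-1}\le\mu$, the proposition follows.\qed

\section{Global-in-time well-posedness}\label{s5}
\subsection{Energy estimates}
A weight $\omega$ on the dyadic numbers $\lambda\ge1$ is \emph{admissible} if
\[
\omega(1)=1,\qquad 2^{1+2\sigma}\le\frac{\omega(2\lambda)}{\omega(\lambda)}\le2^{s+1},\qquad\sup_\lambda\lambda^{-s}\omega(\lambda)<\infty .
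\]
Put $\|w\|_{\omega,q}^2=\|w\|_q^2+\sum_{\lambda\ge1}\omega(\lambda)^2\|w_\lambda\|_q^2$. Summing first in $\lambda$ and then using Schur's test, we get
\begin{equation}\label{schur}
\sum_{\lambda\ge1}\omega(\lambda)^2\sum_{\nu\gtrsim\lambda}(\nu/\lambda)^2c_{\nu,q}^2\lesssim\|w\|_{\omega,q}^2 .
\end{equation}

\begin{proposition}\label{energy}
Let $s>4+2\sigma$, and let $w\in C([0,T];X^s)$ be a solution with $\sup_{[0,T]}\|w\|_{X^{3+2\sigma}}$ small. For each admissible $\omega$ there is a continuous function $\cE(t)\sim\|\alpha(t)\|_2^2+\|w(t)\|_{\omega,2}^2$ such that
\[
\cE(t)\le\cE(0)+C\int_0^tA_r^2\|w\|_{\omega,q}^2\,d\tau,\qquad4\le r\le\infty,\quad\tfrac1q+\tfrac1r=\tfrac12 .
\]
The constants and the smallness threshold are independent of $\omega$, $r$ and $T$.
\end{proposition}

Fix $\lambda\ge1$. Let $Q_\lambda$ and $D_\lambda$ be the multipliers $Q$ and $|\nabla|$, smoothly and radially truncated to a large annulus $|\xi|\sim\lambda$. For $\nu\sim\lambda$, the system gives
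\begin{equation}\label{loc}
\begin{aligned}
\pa_tn_\nu&=\rho D_\lambda v_\nu-u\cdot\nabla n_\nu+\mathcal F_\nu,&\mathcal F_\nu&=-[P_\nu,u_l]\pa_ln-[P_\nu,n]\pa_lu_l,\\
\pa_tv_\nu&=-(Q_\lambda^2+b)D_\lambda n_\nu-u\cdot\nabla v_\nu+\mathcal G_\nu,&\mathcal G_\nu&=[P_\nu R_j,u_l]\pa_lu_j+[P_\nu R_j,b]\pa_jn .
\end{aligned}
\end{equation}
By \eqref{p3}, $\|\mathcal F_\nu\|_2+\|\mathcal G_\nu\|_2\lesssim A_rc_{\lambda,q}$. For $\nu,\nu'\sim\lambda$, define
\[
J(f,z)=\int f\,\big[\alpha_\nu^z\bar\alpha_{\nu'}+b\,n_\nu^zn_{\nu'}+n\,v_\nu^zv_{\nu'}\big]dx .
\]
The last two terms are there to cancel the loss of one derivative.

\begin{lemma}\label{J}
If $f$ does not depend on $t$, then
\[
\Big|\frac d{dt}J(f,z)-\int f\big[(ip\alpha_\nu)^z\bar\alpha_{\nu'}+\alpha_\nu^z\,\overline{ip\alpha_{\nu'}}\big]dx\Big|
\lesssim\big((1+\lambda|z|)\|f\|_r+\|\nabla f\|_r\big)A_rc_{\lambda,q}^2 .
\]
\end{lemma}
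\begin{proof}
Write $\alpha_\nu=Q_\lambda n_\nu-iv_\nu$ and insert \eqref{loc}, with $\rho=1+n$. The terms containing $\mathcal F$ or $\mathcal G$, or a time derivative of the coefficients $n,b$, satisfy the bound by H\"older's inequality. The terms without any coefficient $n,b,u$ form the subtracted integral. Every other term has the form
\[
\int fe_0\,\big[M_1(e_1M_2g)\big]^z\,M_3(e_2M_4g')\,dx,\qquad g\in\{n_\nu,v_\nu\},\quad g'\in\{n_{\nu'},v_{\nu'}\}.
\]
Here $e_j\in\{1,n,b,u_1,\dots,u_d\}$, and not all $e_j$ equal $1$. Each $M_j$ is a constant or a multiplier at frequency $\lambda$, and the product of their sizes is $O(\lambda)$.

We commute $M_1$ with $e_1$ and $M_3$ with $e_2$, and replace $e_1^z$ by $e_1$. We then transpose $M_3M_4$ and commute it with $fe_0e_1e_2$. The errors satisfy the bound, by \eqref{p2} and
\[
\|e_1^z-e_1\|_r\lesssim|z|A_r,\qquad\|\nabla(fe_0e_1e_2)\|_{r/2}\lesssim\|f\|_{W^{1,r}}A_r .
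\]
What remains is $\sum\int f\,e\,(M_{e,g,g'}g)^zg'\,dx$. The sum runs over $g$, $g'$ and the nonconstant monomials $e$ in $(n,b,u)$, and the multipliers $M_{e,g,g'}$ do not depend on $f$ or on the solution.

To identify them, take $f=1$, replace the coefficients $n,b,u$ by arbitrary constants, and drop $\mathcal F,\mathcal G$. All the errors and the subtracted integral then vanish, and
\[
J=\int\big[(Q_\lambda^2+b)n_\nu^z\cdot n_{\nu'}+\rho\,v_\nu^zv_{\nu'}\big]dx+i\int\big[Q_\lambda n_\nu^z\cdot v_{\nu'}-v_\nu^z\cdot Q_\lambda n_{\nu'}\big]dx .
\]
Both integrals are conserved for any two solutions of the constant coefficient system \eqref{loc}, because its multipliers commute. Hence $\sum_ee\,M_{e,g,g'}$ is the zero polynomial in $(n,b,u)$, and every $M_{e,g,g'}$ vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
$\bullet$ \emph{The quasilinear energy.} Let
\[
E_\lambda=\int\big(|\alpha_\lambda|^2+bn_\lambda^2+nv_\lambda^2\big)dx\sim\|w_\lambda\|_2^2 .
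\]
From \eqref{loc} and the continuity equation,
\[
\begin{aligned}
\frac{dE_\lambda}{dt}={}&\int\nabla\cdot u\,\big[(Q_\lambda n_\lambda)^2+(b-\rho h''(n))n_\lambda^2\big]dx-2\big\langle[Q_\lambda,u_l]\pa_ln_\lambda,Q_\lambda n_\lambda\big\rangle\\
&+2\big\langle[D_\lambda,n]Q_\lambda^2n_\lambda+[D_\lambda,\rho b]n_\lambda,v_\lambda\big\rangle+2\big\langle\mathcal F_\lambda,(Q_\lambda^2+b)n_\lambda\big\rangle+2\jb{\mathcal G_\lambda,\rho v_\lambda}.
\end{aligned}
\]
We Taylor expand the functions of $n$. By Lemma \ref{product}, the terms of order at least four are $O(A_r^2c_{\lambda,q}^2)$. The cubic part $\mathcal T_\lambda$ is a finite linear combination of integrals
\[
\int\pa w\cdot M_1w\cdot M_2w\,dx,\qquad\int\big([M_1,w]\pa M_0w\big)M_2w\,dx,
\]
where each $w$ stands for one of its components. The $M_j$ have size $1$ at frequency $\lambda$, except that $M_0$ may be the identity. For the commutators with $D_\lambda$ we used $[D_\lambda,n]g=[\lambda^{-1}D_\lambda,n]\pa_l(\lambda\pa_l\Delta^{-1}g)$.

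Decompose the three factors dyadically, express them through $\alpha^\pm$, and order their frequencies. This gives
\begin{equation}\label{T}
\mathcal T_\lambda=\sum\Lambda_\fm(\alpha_\mu^{\iota_1},\alpha_\nu^{\iota_2},\alpha_{\nu'}^{\iota_3}),
\end{equation}
with boundedly many terms for each block. One of the frequencies is $\sim\lambda$, so each block satisfies
\[
\text{(a)}\quad\mu\ll\nu\sim\nu'\sim\lambda\qquad\text{or}\qquad\text{(b)}\quad\mu\sim\lambda\lesssim\nu\sim\nu' .
\]

We check that $\fm$ has size $\mu\nu/\lambda$. This is clear for the first type of integral. The second type has a symbol of the form
\[
\big(M_1(\zeta+\zeta')-M_1(\zeta')\big)\,\zeta'_l\,M_0(\zeta')M_2(-\zeta-\zeta').
\]
In case (a) the factor $\mu$ comes from the mean value theorem if $|\zeta|\sim\mu$, and from $\zeta'_l$ if $|\zeta'|\sim\mu$. In case (b) the size is $\nu$.

$\bullet$ \emph{The cubic corrections.} Fix a term of \eqref{T}, and let $\fk$ be the kernel of $\fm/(i\Phi)$. Proposition \ref{kernel} gives
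\begin{equation}\label{kb}
\iint|\fk|\,(\jb{\mu}+\nu|z|)\,dy\,dz\lesssim\frac\nu\lambda\,\varpi(\mu).
\end{equation}
Call an error \emph{acceptable} if it is
\[
O\Big((\nu/\lambda)^2\,\varpi(\mu)\big(c_{\mu,r}+\|\alpha_\mu\|_r\big)A_r\,c_{\nu,q}^2\Big).
\]
We construct a correction whose time derivative is the given term plus an acceptable error.

Suppose first that (b) holds, or that (a) holds with $\iota_2=\iota_3$. The correction is $\Lambda_{\fm/(i\Phi)}(\alpha_\mu^{\iota_1},\alpha_\nu^{\iota_2},\alpha_{\nu'}^{\iota_3})$. By \eqref{eq}, its derivative is the given term plus three terms in which one $\alpha$ is replaced by $\cN$. From \eqref{N},
\[
\|\cN_\mu\|_{r/2}\lesssim\jb{\mu}A_rc_{\mu,r},\qquad\|\cN_\nu\|_2+\|\cN_{\nu'}\|_2\lesssim\nu A_rc_{\nu,q}.
\]
The term with $\cN_\mu$ is acceptable by \eqref{kb}. So are the other two, because $\nu\|\fk\|_{L^1}\lesssim(\nu/\lambda)^2\varpi(\mu)$. In case (b) this follows from \eqref{kb}, and in case (a) from the last claim of Proposition \ref{kernel}.

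Now suppose that (a) holds with $\iota_2=-\iota_3$. After complex conjugation we may assume $\iota_2=+$. The correction is
\[
\iint\fk(y,z)\,J\big((\alpha_\mu^{\iota_1})^y,z\big)\,dy\,dz .
\]
We differentiate it using Lemma \ref{J} and $\pa_t\alpha_\mu^{\iota_1}=\iota_1ip\alpha_\mu^{\iota_1}+\cN_\mu^{\iota_1}$. The integral subtracted in that lemma, together with the contribution of $\iota_1ip\alpha_\mu^{\iota_1}$ to the first term of $J$, gives exactly the term of \eqref{T}.

Three errors remain. The first is the contribution of $\iota_1ip\alpha_\mu^{\iota_1}$ to the other two terms of $J$, which is $O(\|\fk\|_{L^1}p(\mu)\|\alpha_\mu\|_rA_rc_{\lambda,q}^2)$. The second is the contribution of $\cN_\mu$, estimated as above. The third is the error in Lemma \ref{J}. All are acceptable by \eqref{kb}.

$\bullet$ \emph{Summation.} Let $\mathcal K_\lambda$ be the real part of the sum of all the corrections, and set
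\[
\cE=\mathcal H+\sum_{\lambda\ge1}\omega(\lambda)^2(E_\lambda-\mathcal K_\lambda).
\]
By \eqref{kb}, $|\mathcal K_\lambda|\lesssim A_\infty\sum_{\nu\gtrsim\lambda}(\nu/\lambda)c_{\nu,2}^2$. Since $A_\infty$ is small, \eqref{schur} gives the stated equivalence. Each dyadic term is $C^1$ in time. We integrate the identities above in time and sum the errors by \eqref{A} and \eqref{schur}. As $\mathcal H$ is conserved, the proposition follows.
\end{proof}

\subsection{Proofs of the main theorems}
In each existence proof we assume a bound $\eta=C_1\eps$ on $[0,T]$ and recover it with a constant independent of $C_1$, for $\eps$ small depending on $C_1$. Taking $C_1$ large, continuity and Lemma \ref{LWP} then give a global solution with that bound.

\begin{proof}[Proof of Theorem \ref{T1}]
Assume $\sup_{[0,T]}\|w\|_{X^s}\le\eta$. Proposition \ref{ST} gives $\int_0^TA_\infty^2\,dt\lesssim\eta^2$. Proposition \ref{energy} with $r=\infty$ and Gr\"onwall's inequality give, for each admissible $\omega$,
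\begin{equation}\label{gron}
\|\alpha(t)\|_2+\|w(t)\|_{\omega,2}\lesssim\|\alpha(0)\|_2+\|w_0\|_{\omega,2}.
\end{equation}
The choice $\omega=\lambda^s$ closes the argument, and Proposition \ref{ST} gives scattering in $L^2$.

To upgrade this, choose $\omega_*$ with $\omega_*(1)=1$ and $\|w_0\|_{\omega_*,2}<\infty$, such that $\lambda^{-s}\omega_*(\lambda)$ increases to infinity with consecutive ratios at most $2$. Apply \eqref{gron} to $\min\{\omega_*,L\lambda^s\}$ and let $L\to\infty$. It follows that $\sup_t\|P_{>\lambda}\alpha(t)\|_{H^s}\to0$ as $\lambda\to\infty$, so the convergence holds in $H^s$.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{T2}]
By Theorem \ref{T1}, setting (D3) holds for all $T$ with $\eta=C\eps$. Apply Proposition \ref{decay} and note that $\|w\|_{W^{k,r}}\lesssim\|\alpha\|_Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Assume $\sup_{[0,T]}\|w\|_{X^{s'}}\le\eta$. Proposition \ref{ST} applies with $s'$ in place of $s$. Given a dyadic number $L\ge1$, set
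\[
\omega(\lambda)=\min\{\lambda^s,\ L^{s-1-2\sigma}\lambda^{1+2\sigma}\},\qquad r=4+\log L,\qquad\theta=4/r .
\]
This weight is admissible, and the corresponding energy satisfies $\cE(0)\le C\eps^2$. Moreover $\|w\|_{\omega,4}\lesssim L^sA_4$. By H\"older's inequality,
\[
\|w\|_{\omega,q}^2\le\|w\|_{\omega,2}^{2-2\theta}\|w\|_{\omega,4}^{2\theta}\lesssim\cE^{1-\theta}L^{2s\theta}A_4^{2\theta}\lesssim\cE^{1-\theta}A_4^{2\theta},
\]
because $L^{2s\theta}\le e^{8s}$. Proposition \ref{energy} now reads $\cE(t)\le\cE(0)+C\int_0^tA_r^2A_4^{2\theta}\cE^{1-\theta}d\tau$. Comparison with the corresponding differential equation gives
\[
\cE(t)^\theta\le\cE(0)^\theta+C\theta\int_0^TA_r^2A_4^{2\theta}\,d\tau .
\]
Since $\frac2q+\frac{2\theta}4=1$, Proposition \ref{ST} bounds the integral by
\[
\|A_r\|_{L^q_t}^2\|A_4\|_{L^4_t}^{2\theta}\lesssim r\,\eta^{2+2\theta}.
\]
The factor $r$ is cancelled by $\theta$. Hence $\cE(t)^\theta\le(C\eps^2)^\theta(1+CC_1^4\eps^2)$. Raising this to the power $r/4$ gives, for small $\eps$,
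\[
\|\alpha(t)\|_2+L^s\|w_L(t)\|_2\le C_2\,\eps\,L^{CC_1^4\eps^2},
\]
with $C_2$ independent of $C_1$, $L$ and $T$.

Take $\eps$ so small that $CC_1^4\eps^2\le(s-s')/2$. Summing over $L$ bounds $\|w\|_{X^{s''}}$, where $s''=s'+(s-s')/4$, by $\eps$ times a constant independent of $C_1$. This closes the argument. Proposition \ref{ST} gives the $L^4$ bound and scattering in $L^2$. Interpolation with the $X^{s''}$ bound gives scattering in $H^{s'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Since $|\xi|^{-\sigma}$ is locally integrable, $\|w_0\|_{X^s}\lesssim\eps$. Assume $\sup_{[0,T]}\|w\|_{X^s}\le\eta$, so that (D2) holds. We have $k_1>\frac43+2\sigma$, so Bernstein's inequality and Proposition \ref{decay} give
\[
A_\infty+\|w\|_{W^{5,6}}\lesssim\|\alpha\|_Z\lesssim\eta\jb{t}^{-5/9}.
\]
Thus $\int_0^TA_\infty^2\,dt\lesssim\eta^2$, and \eqref{gron} holds. We conclude as for Theorem \ref{T1}, with scattering in $L^2$ supplied by Proposition \ref{decay}.
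\end{proof}

\appendix
\section{Sharpness}\label{sharp}
\begin{proof}[Proof of the last claim of Theorem \ref{T2}]
Let $y_0$ be the zero of $p''$ if $1<\sigma<2$, and let $y_0=1$ otherwise. Take $f$ real and radial, with $\hat f$ smooth, supported in a thin shell around $|\xi|=y_0$, and equal to $1$ on that sphere. Then
\[
S(t)f(x)=\frac1{2\pi^2|x|}\int_0^\infty e^{itp(y)}\sin(y|x|)\hat f(y)\,y\,dy .
\]
At $|x|=tp'(y_0)$ the only stationary point is $y_0$. It is of cubic type if $1<\sigma<2$ and nondegenerate otherwise. Stationary phase gives $\|S(t)f\|_\infty\ge ct^{-\beta}$ for large $t$.

Consider the Schwartz data $(n_0,u_0)=(\eps Q^{-1}f,0)$. Let $M$ be a multiplier at frequency $\sim1$ that equals $1$ on the shell. The second estimate of Proposition \ref{decay}, with $r=\infty$, gives
\[
\|w(t)\|_\infty\gtrsim\|M\alpha(t)\|_\infty\ge(c\eps-C\eps^2)t^{-\beta}
\]
for large $t$. It remains to take $\eps$ small.
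\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
Suppose that the bound holds. Take $\alpha(0)=\eps f$, with $\hat f$ smooth and supported in a fixed annulus. By (ii) and Duhamel's formula, $\|\alpha(t)-\eps S(t)f\|_{H^1}\le C_f\eps^2t$. Letting $\eps\to0$ on finite time intervals gives $\|S(t)f\|_{L^4(\R_+\times\R^2)}\lesssim\|f\|_2$.

Now let $\hat f$ be a nonnegative bump of height $1$ on the box $|\xi_1-y_0|\le\delta$, $|\xi_2|\le\delta^{3/2}$. On this box $p$ differs from an affine function by $O(\delta^3)$. Hence $|S(t)f|\gtrsim\delta^{5/2}$ on a space-time set of measure $\sim\delta^{-11/2}$, while $\|f\|_2\sim\delta^{5/4}$. The ratio of the two norms is $\gtrsim\delta^{-1/8}$, a contradiction as $\delta\to0$.
\end{proof}

\section{Local theory}\label{local}
Lemma \ref{LWP} follows from the energy method for symmetrizable hyperbolic systems \cite[Chapter 2]{M}; see also \cite{CJ22}. We indicate how the nonlocal term enters. Suppose that $\|w\|_{W^{1,\infty}}\le c_0$. Let $K=|\nabla|^{-\sigma}P_{>1}$ and $(\tilde n,\tilde u)=\jb{\nabla}^sw$. The Kato--Ponce and Moser inequalities give
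\[
\pa_t\tilde n+u\cdot\nabla\tilde n+\nabla\cdot(\rho\tilde u)=f,\qquad
\pa_t\tilde u+u\cdot\nabla\tilde u+\nabla\big((1+b+K)\tilde n\big)=g,
\]
with $\|(f,g)\|_2\lesssim\|w\|_{X^s}$. The low-frequency part of the force is included in $g$, since $|\xi|^{1-\sigma}\lesssim|\xi|^{-\sigma/2}$ there. Consider
\[
E=\|P_{\le2}\alpha\|_2^2+\int\big(\tilde n(1+b+K)\tilde n+\rho|\tilde u|^2\big)dx\sim\|w\|_{X^s}^2 .
\]
The first term is handled by \eqref{eq}, and the cross terms in $dE/dt$ cancel exactly. The only other nonlocal term that could lose a derivative is
\[
2\jb{K\tilde n,u\cdot\nabla\tilde n}=\jb{\tilde n,[K,u_l]\pa_l\tilde n}-\jb{K\tilde n,(\nabla\cdot u)\tilde n}.
\]
It is $O(\|\tilde n\|_2^2)$, by \eqref{p2} summed over the dyadic pieces of $K$. Thus $dE/dt\lesssim E$, which gives the continuation criterion.

The same computation with $s=0$ controls the difference of two solutions in $X^0$. It also holds uniformly when a small multiple of $\Delta\alpha$ is added to the right side of \eqref{eq}, a regularization that preserves irrotationality. Existence, uniqueness and continuity in time follow in the usual way. Conservation of $\mathcal H$ is a direct calculation.

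\end{document}
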